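\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\Ob}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Critical control supports for fractional Shubin operators]{Critical control supports and minimal times for evolution equations associated with fractional Shubin operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the null-controllability of the evolution equations generated by the operators $((-\Delta)^m+|x|^{2k})^s$ on $\R^n$, in the range $s\le\frac1{2k}+\frac1{2m}$ where the geometry of the control support matters. Set $\delta=2sk-k/m$. When $\delta>0$, we bound the minimal control time from above and from below in terms of the behavior of the support at the scale $|x|^\delta$. In dimension one, this characterizes the measurable sets from which null-controllability holds in every positive time. In any dimension, thickness with respect to a density $o(|x|^\delta)$ is sufficient, and this growth is optimal. For the harmonic oscillator, all sublinear densities are thus allowed. When $\delta\le0$, we prove that null-controllability fails in every time as soon as the support misses a ball.
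\end{abstract}

\maketitle

\section{Introduction}

Let $k,m\ge1$ be integers, let $s>0$, and let $H=(-\Delta)^m+|x|^{2k}$ be the anisotropic Shubin operator on $L^2(\R^n)$, with its maximal domain. This work is concerned with the measurable sets $\omega\subset\R^n$ from which one can steer to zero the solutions of
\begin{equation}\label{E}\tag{$E_{s,k,m}$}
\left\{\begin{aligned}
&\partial_tf+H^sf=h\one_\omega,\quad t>0,\ x\in\R^n,\\
&f(0,\cdot)=f_0\in L^2(\R^n).
\end{aligned}\right.
\end{equation}
The answer depends on the exponent
$$\delta=2sk-\frac km.$$

For the free heat equation, the admissible supports are exactly the thick sets \cite{EV,WWZZ}. A confining potential allows sparser supports. Following J.~Martin and K.~Pravda-Starov \cite{MPS}, one calls $\omega$ \emph{thick with respect to a density} $\rho:\R^n\to(0,+\infty)$ when, for some $\gamma>0$,
\begin{equation}\label{thick}
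\forall x\in\R^n,\quad|\omega\cap B(x,\rho(x))|\ge\gamma|B(x,\rho(x))|.
\end{equation}
Thick sets correspond to constant densities. By means of quantitative Agmon estimates, P.~Alphonse \cite{A} (Theorems 2.6 and 2.8) proved that \eqref{E} is null-controllable in every positive time from thick sets when $\delta>0$ and, if $k=m$, for Lipschitz densities $\rho\lesssim\langle x\rangle^d$ with $d<\min(\delta,1)$. J.~Martin removed the assumption $k=m$, and showed that any set of positive measure is admissible when $\delta>1$, see \cite{M1} and \cite{M2} (Theorems 2.3 and 2.4). P.~Alphonse and A.~Seelmann \cite{AS} (Corollary 2.9), extending \cite{DSV}, replaced $\gamma$ by $\gamma^{\langle x\rangle^a}$ under the condition $d+a<\delta$. For the harmonic heat equation $k=m=s=1$, where $\delta=1$, they reached the densities
$$\rho(x)\lesssim\frac{|x|}{\log|x|\,(\log\log|x|)^\alpha},\qquad\alpha>2,$$
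and asked whether any sublinear density is admissible, see \cite{AS} (Corollary 2.13 and the preceding discussion).

Less is known in the other direction. L.~Miller \cite{Mi} (Theorem 1.10) proved that the harmonic heat equation is never null-controllable from a half-space, and the lack of necessary conditions for power potentials is pointed out in \cite{W}. The case of thick sets in the low diffusion regime $\delta\le0$ is left open in \cite{A}.

We treat here the range $\delta\le1$. When $0<\delta\le1$, we show that null-controllability holds in every positive time for all densities $\rho=o(|x|^\delta)$, while holes of size comparable to $|x|^\delta$ force a positive minimal time. This answers the question of \cite{AS}. When moreover $n=1$, we prove that \eqref{E} is null-controllable from $\omega$ in every positive time \emph{if and only if}, for each $\eps>0$,
\begin{equation}\label{crit}
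|\omega\cap B(x,\eps|x|^\delta)|\ge e^{-\eps|x|^{2sk}}\quad\text{for all large }|x|.
\end{equation}
When $\delta\le0$, we answer the question of \cite{A} in the negative, the endpoint $2sm=1$ included.

Most of the positive results recalled above combine a global spectral inequality with the Lebeau--Robbiano iteration \cite{LR}, whose summability requirement is the source of the logarithms. We proceed differently. We first observe suitable time averages of the solution on large balls, with one average for each radius. These local estimates are then glued along an eigenfunction, and the errors are absorbed by the Agmon estimates of \cite{A}.

\subsubsection*{Outline of the work}
The results are stated in Section \ref{results}. The positive ones are proved in Section \ref{positive} and the negative ones in Section \ref{negative}. The former rely on an interpolation inequality, which is established in Section \ref{interp}. Section \ref{appendix} is an appendix on elliptic, resolvent and smoothing estimates.

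\subsubsection*{Notations}
\begin{enumerate}
\item We write $A=H^s$, $V(x)=|x|^{2k}$, $B_R=B(0,R)$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $D=-i\nabla$. For $z\in\C^n$, we set $z^2=\sum z_i^2$. Powers of complex numbers are principal.
\item The norms of $L^2(\R^n)$ and $L^2(\Omega)$ are $\|\cdot\|$ and $\|\cdot\|_\Omega$, and $|\Omega|$ is the Lebesgue measure.
\item The positive constants $c,K$ depend only on $n,k,m,s$. The constants $C$ may also depend on fixed data such as $\omega,\eps,T$. All of them may change from line to line.
\item We fix $Z\in C_0^\infty(B_1)$ with $0\le Z\le1$ and $Z=1$ on $B_{1/2}$, and set $Z_R=Z(\cdot/R)$.
\end{enumerate}

\section{Statement of the main results}\label{results}

Let $(\psi_j)_{j\ge0}$ be an orthonormal basis of eigenfunctions of $H$, with eigenvalues $0<\lambda_0\le\lambda_1\le\cdots$, and let $\E$ be the space of their finite linear combinations. Functions of $H$ are defined in this basis. The Weyl law $\lambda_j\sim cj^{2km/(n(k+m))}$, see \cite{BBR} (Chapter 2, Corollary 3.1), gives
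\begin{equation}\label{weyl}
\forall t>0,\quad\sum_je^{-t\lambda_j^s}<+\infty.
\end{equation}

\subsection{Agmon estimates and smoothing properties}
We use the following case of \cite{A} (Theorem 2.1): if $H\psi=\lambda\psi$ and $\|\psi\|=1$, then
\begin{equation}\label{agmon}
\big\|e^{c\langle x\rangle^{1+k/m}}\psi\big\|+\big\|e^{c\langle D\rangle^{1+m/k}}\psi\big\|\le K\exp\big(K\lambda^{\frac1{2k}+\frac1{2m}}\big).
\end{equation}
In particular, the elements of $\E$ extend to entire functions on $\C^n$.

Let $W$ be one of the operators $\langle x\rangle^{\min(2sk,1+k/m)}$ and $\langle D\rangle^{\min(2sm,1+m/k)}$. By \cite{A} (Corollary 2.2), the operator $e^{ctW}e^{-tA}$ has norm at most $Kt^{-n(k+m)/(2skm)}$ for small $t>0$. It is conjectured there that the power of $t$ is superfluous. This will not be needed below, but we record that it follows by interpolation.

\begin{prop}\label{smooth}
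For every $s>0$, there exist $c,K,t_0>0$ such that $\|e^{ctW}e^{-tA}g\|\le e^{Kt}\|g\|$ for all $0\le t\le t_0$ and $g\in L^2(\R^n)$.
\end{prop}

\subsection{Null-controllability}
From now on, $\omega$ is a measurable set with $|\omega|>0$. The equation \eqref{E} is \emph{null-controllable from $\omega$ in time $T$} when, for each $f_0$, some $h\in L^2((0,T)\times\omega)$ makes the mild solution vanish at time $T$. We denote by $T_*(\omega)\in[0,+\infty]$ the infimum of these times, and compare it with two geometric quantities.

\begin{dfn}
Assume that $0<\delta\le1$. We denote by $\ell(\omega)\in[0,+\infty]$ the infimum of the numbers $\eps>0$ for which \eqref{crit} holds. We also set
$$d_\omega(x)=\inf_{\rho\ge\langle x\rangle^{-k/m}}\rho\log\frac{e|B(x,\rho)|}{|\omega\cap B(x,\rho)|},\qquad L(\omega)=\limsup_{|x|\to+\infty}\frac{d_\omega(x)}{|x|^\delta}.$$
\end{dfn}

The function $d_\omega$ is a distance to $\omega$, penalized where $\omega$ is sparse. It is locally bounded since $|\omega|>0$. Our main result is the following.

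\begin{thm}\label{main}
Assume that $0<\delta\le1$, that is, $\frac1{2m}<s\le\frac1{2k}+\frac1{2m}$. There exist $c,K,\eps_0>0$, depending only on $n,k,m,s$, such that for every $\omega$,
\begin{enumerate}
\item[$(i)$] $T_*(\omega)\ge c\,\ell(\omega)$;
\item[$(ii)$] $T_*(\omega)\le KL(\omega)$, provided $\delta<1$ or $L(\omega)<\eps_0$;
\item[$(iii)$] if $n=1$, then $T_*(\omega)\le K\ell(\omega)$, provided $\delta<1$ or $\ell(\omega)<\eps_0$.
\end{enumerate}
In particular, when $n=1$, the equation \eqref{E} is null-controllable from $\omega$ in every positive time if and only if $\ell(\omega)=0$. When $n=1$ and $\delta<1$, it is null-controllable in some time if and only if $\ell(\omega)<+\infty$.
\end{thm}

A half-space has finite $\ell$ and $L$, so the result of \cite{Mi} shows that the smallness assumptions for $\delta=1$ cannot be dropped in general. Bounded sets have $\ell(\omega)>0$, so the condition $\delta>1$ in \cite{M2} (Theorem 2.3) is sharp. As another example, the set $\bigcup_{j\in\mathbb Z}[j,j+e^{-|j|^a}]\subset\R$, with $a>0$, satisfies $T_*=0$ exactly when $a<2sk$, whereas \cite{AS} requires $a<2sk-k/m$.

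For the sets \eqref{thick}, the theorem identifies the optimal growth of the density in all dimensions.

\begin{cor}\label{dens}
Assume that $0<\delta\le1$. Let $\rho:\R^n\to(0,+\infty)$ and $\rho_\infty=\limsup_{|x|\to+\infty}\rho(x)/|x|^\delta$.
\begin{enumerate}
\item[$(i)$] Let $\omega$ be thick with respect to $\rho$. If $\rho_\infty=0$, then $T_*(\omega)=0$. If $\rho_\infty<+\infty$ and $\delta<1$, then $T_*(\omega)<+\infty$.
\item[$(ii)$] If $\rho$ is $1/2$-Lipschitz, there is a set $\omega$, thick with respect to $\rho$, such that $T_*(\omega)\ge c\rho_\infty$.
\end{enumerate}
\end{cor}

The next result shows that the restriction $n=1$ in Theorem \ref{main}\,$(iii)$ is needed, and that the logarithm in $d_\omega$ cannot be omitted.

\begin{prop}\label{logs}
Let $n\ge2$, $k=m=s=1$ and $a>0$. For $i\ge1$, let $Y_i$ be a maximal $2^ii^{-a}$-separated subset of $\{2^i\le|x|<2^{i+1}\}$, and set $\omega=\bigcup_i(Y_i+B_1)$. Then $\ell(\omega)=0$. Moreover, $T_*(\omega)=0$ if $a>1$, and $T_*(\omega)=+\infty$ if $a<1-1/n$.
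\end{prop}

We finally turn to the low diffusion regime.

\begin{thm}\label{low}
Assume that $2sm\le1$. If $\omega$ is disjoint from some open ball, then $T_*(\omega)=+\infty$.
\end{thm}

This applies in particular to the complement of a small ball, which is thick. The closest earlier results are those of A.~Koenig \cite{K1,K2} on $(-\Delta)^s$, for $s<1/2$ and, on the circle, for $s=1/2$.

Let us say what is not obtained here. For $n\ge2$, we do not characterize all the admissible measurable sets. We do not compute the exact value of $T_*(\omega)$ when it is positive and finite, nor the cost of the controls. Theorem \ref{low} does not cover dense supports, for which the positive results of \cite{AKo} on $(-\Delta)^s$ suggest a different answer.

\section{Upper bounds for the minimal time}\label{positive}

In this section, $0<\delta\le1$. By duality, see \cite{Co} (Theorem 2.44), null-controllability in time $T$ is equivalent to the observability estimate
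\begin{equation}\label{obs}
\forall g\in L^2(\R^n),\quad\|e^{-TA}g\|^2\le C\int_0^T\|e^{-tA}g\|_\omega^2\,dt.
\end{equation}
We mostly work with the infinite horizon observation
$$\Ob(g)=\Big(\int_0^{+\infty}\|e^{-tA}g\|_\omega^2\,dt\Big)^{1/2}\le K\|g\|.$$

Unlike $A$, the integer powers of $H$ are always local operators. For $f\in\E$, $\Omega\subset\R^n$ and $r>0$, we use them to define
$$[f]_{\Omega,r}=\sup_{j\ge0}\Big(\frac{r^j}{j!}\Big)^{2m}\|H^jf\|_\Omega.$$
This quantity is nondecreasing in $\Omega$ and $r$. The binomial formula gives
\begin{equation}\label{binom}
\Big(\frac{\varrho^j}{j!}\Big)^{2m}[H^jf]_{\Omega,r}\le[f]_{\Omega,r+\varrho},\qquad j\ge0,\ \varrho>0.
\end{equation}
If $f$ only involves eigenvalues at most $\lambda$, we also have
\begin{equation}\label{apriori}
[f]_{\R^n,r}\le\exp\big(2mr\lambda^{1/(2m)}\big)\|f\|.
\end{equation}

We say that $\omega$ has the property $(P_\eps)$ when, for all large enough $R$ and with $r=\eps R^\delta$,
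\begin{equation}\label{P}\tag{$P_\eps$}
\forall f\in\E,\quad\|f\|_{B_R}^2\le e^{\eps R^{2sk}}\,[f]_{\omega,r}\,[f]_{B_{R+r},r}.
\end{equation}
The geometry enters only through the next statement, which is proved in Section \ref{interp}.

\begin{prop}\label{geo}
There exists $K_1\ge1$, depending only on $n,k,m,s$, with the following property. Assume that $\eps>L(\omega)$, or that $n=1$ and $\eps>\ell(\omega)$. If $\delta=1$, assume also that $K_1\eps\le1$. Then $(P_{K_1\eps})$ holds.
\end{prop}

Parts $(ii)$ and $(iii)$ of Theorem \ref{main} are therefore consequences of the following result.

\begin{prop}\label{control}
If \eqref{P} holds, with $\eps\le c$ in the case $\delta=1$, then $T_*(\omega)\le K\eps$.
\end{prop}

We work under these assumptions in the next three subsections. We set $p=2sm>1$, and fix $\beta\in(1/p,1)$.

\subsection{Observing time averages on a ball}
The functions $F$ below are Laplace transforms of Gevrey functions of time. Averages of this kind also underlie the transmutation method of \cite{EZ}. Here they are adapted to the radius of the ball.

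\begin{lem}\label{ball}
There exists $R_*>0$, depending on $\omega$ and $\eps$, with the following property. Let $R\ge R_*$ and $w=R^{2sk}$. Let $F$ be holomorphic on $\{\operatorname{Re}a>0\}$, with $|F(a)|\le\exp(-\eps w^{1-\beta}|a|^\beta)$. Then
$$\forall g\in\E,\quad\|F(A)g\|_{B_R}\le e^{K\eps w}\Ob(g).$$
\end{lem}

\begin{proof}
Let $\Phi$ be holomorphic on the right half-plane, with $(1+a)\Phi(a)$ bounded. By the Paley--Wiener theorem, $\Phi(a)=\int_0^\infty e^{-ta}\chi(t)\,dt$ with $\|\chi\|_{L^2}\le\sup|(1+a)\Phi(a)|$. The Cauchy--Schwarz inequality gives
$$\|\Phi(A)g\|_\omega\le\sup_{\operatorname{Re}a>0}|(1+a)\Phi(a)|\ \Ob(g).$$
Set $v=F(A)g\in\E$, and take $\Phi(a)=a^{j/s}F(a)$, so that $\Phi(A)g=H^jv$. Since $(\varrho^j/j!)^{2m}|a|^{j/s}\le\exp(2m\varrho|a|^{1/p})$, we obtain, writing $|a|=wy$,
$$[v]_{\omega,\varrho}\le\Ob(g)\,\sup_{y>0}\,(1+wy)\exp\big(2m\varrho w^{1/p}y^{1/p}-\eps wy^\beta\big).$$
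We have $R^\delta w^{1/p}=w$ and, for large $R$, $1+wy\le(1+w)e^{py^{1/p}}\le\exp(\eps w(1+y^{1/p}))$. Maximizing in $y$ and setting $q=\beta p/(\beta p-1)>1$, we get
\begin{equation}\label{onomega}
\forall\theta\ge1,\quad[v]_{\omega,\theta\eps R^\delta}\le e^{K\theta^q\eps w}\Ob(g).
\end{equation}

Fix $\eta>1$ such that $\eta^{q+2sk}<2$, and set
$$R_i=\eta^iR,\qquad r_i=\eps R_i^\delta,\qquad M_i=[v]_{B_{R_i},2r_i}.$$
We have $R_i+r_i\le R_{i+1}$ for all $i\ge0$, provided $R_*$ is large if $\delta<1$, and $\eps\le\eta-1$ if $\delta=1$. Apply \eqref{P} to $H^jv$ at the radius $R_i$, and multiply by
$$\Big(\frac{(2r_i)^j}{j!}\Big)^{4m}=\Big(\frac{(4r_i)^j}{j!}\Big)^{2m}\Big(\frac{r_i^j}{j!}\Big)^{2m}.$$
Taking the supremum in $j$ and using \eqref{binom} and \eqref{onomega}, we find
$$M_i^2\le e^{\eps R_i^{2sk}}[v]_{\omega,5r_i}M_{i+1}\le\exp\big(K\eps w\,\eta^{i(q+2sk)}\big)\,\Ob(g)\,M_{i+1}.$$
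The series $\sum_i2^{-i}\eta^{i(q+2sk)}$ converges, so iterating gives
$$M_0\le e^{K\eps w}\,\Ob(g)^{1-2^{-i}}M_i^{2^{-i}},\qquad i\ge1.$$
By \eqref{apriori} and $\eta<2$, we have $\limsup_iM_i^{2^{-i}}\le1$. Since $\|v\|_{B_R}\le M_0$, the lemma follows.
\end{proof}

\subsection{Gluing along an eigenfunction}

\begin{lem}\label{moment}
There exists $C>0$ such that, whenever $H\psi=\lambda\psi$ and $\|\psi\|=1$,
$$\forall g\in L^2(\R^n),\quad|\langle g,\psi\rangle|\le Ce^{K\eps\lambda^s}\Ob(g).$$
\end{lem}

\begin{proof}
By density, we may take $g\in\E$.

\emph{Step 1: Cutoffs.} There is $K_0\ge1$, depending only on $n,k,m$, such that for $R\ge\max(4,K_0\lambda^{1/(2k)})$,
\begin{equation}\label{tail}
\|\psi\|_{\{|x|\ge R/4\}}+\|(H-\lambda)(Z_R\psi)\|\le Ke^{-cR^{1+k/m}}.
\end{equation}
The first term is bounded by \eqref{agmon}. The second one is the norm of $[(-\Delta)^m,Z_R]\psi$, which is supported in $\{R/2\le|x|\le R\}$. By \eqref{ell} with $h=1$ and the equation of $\psi$, it is at most $KR^{2k}$ times the first one.

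We set
$$R_0=\max(4,K_0\lambda^{1/(2k)},R_*),\qquad R_i=2^iR_0,\qquad w_i=R_i^{2sk}\ge\lambda^s.$$

\emph{Step 2: Multipliers.} Fix $\vartheta\in(\pi/2,\pi)$ with $\beta\vartheta<\pi/2$, and let $\Sigma=\{a\ne0:|\arg a|<\vartheta\}$. The zeros of $a^{1/s}-\lambda$ in $\Sigma$ are the points $a_l=\lambda^se^{2\pi\mathrm isl}$, with $l\in\mathbb Z$ and $2\pi s|l|<\vartheta$. They are simple, and their number does not depend on $\lambda$. Define
$$G_i(a)=1-\prod_l\big(1-e^{\tau_i(a_l^\beta-a^\beta)}\big),\qquad\tau_i=\frac{3\eps w_i^{1-\beta}}{\cos(\beta\vartheta)}.$$
Expanding the product and using $|a_l|\le w_i$, we get
\begin{equation}\label{G}
\forall a\in\Sigma,\quad|G_i(a)|\le K\exp\big(K\eps w_i-3\eps w_i^{1-\beta}|a|^\beta\big).
\end{equation}
Since $G_i(a_l)=1$ for all $i$ and $l$, the function
$$F_i(a)=\frac{G_{i+1}(a)-G_i(a)}{a^{1/s}-\lambda}$$
is holomorphic on $\Sigma$. Choose $c'\in(0,1/2)$, independent of $\lambda$, such that the closed discs of centers $a_l$ and radius $c'\lambda^s$ are disjoint and contained in $\Sigma$. By homogeneity, $|a^{1/s}-\lambda|\ge c\lambda\ge c\lambda_0$ on their boundaries, and on the part of the right half-plane outside them. Inside each disc we use the maximum principle, noting that $|a|$ varies there by a factor at most $3$. This gives
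\begin{equation}\label{F}
|F_i(a)|\le K\exp\big(K\eps w_i-\eps w_i^{1-\beta}|a|^\beta\big)\quad\text{for }\operatorname{Re}a>0.
\end{equation}

\emph{Step 3: Summation.} Let $I_i=\langle G_i(A)g,Z_{R_i}\psi\rangle$. Since $(G_{i+1}-G_i)(A)g=(H-\lambda)F_i(A)g$, we have
$$I_{i+1}-I_i=\big\langle G_{i+1}(A)g,(Z_{R_{i+1}}-Z_{R_i})\psi\big\rangle+\big\langle F_i(A)g,(H-\lambda)(Z_{R_i}\psi)\big\rangle.$$
The two test functions are supported in $B_{R_{i+1}}$ and $B_{R_i}$ respectively. Lemma \ref{ball} and \eqref{tail}--\eqref{F} yield
$$|I_0|\le Ke^{K\eps w_0}\Ob(g),\qquad|I_{i+1}-I_i|\le Ke^{K\eps w_i-cR_i^{1+k/m}}\Ob(g).$$
Moreover, $G_i(\lambda^s)=1$ implies $\langle G_i(A)g,\psi\rangle=\langle g,\psi\rangle$, so that
$$|I_i-\langle g,\psi\rangle|\le Ke^{K\eps w_i-cR_i^{1+k/m}}\|g\|.$$
Now $w_i=R_i^{\delta+k/m}$. Hence $K\eps w_i\le\frac c2R_i^{1+k/m}$ for all $i$, after increasing $R_*$ if $\delta<1$, and for small $\eps$ if $\delta=1$. It follows that $I_i\to\langle g,\psi\rangle$ and $\sum_i|I_{i+1}-I_i|\le K\Ob(g)$. We conclude since $w_0\le K\lambda^s+C$.
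\end{proof}

\subsection{Back to a finite horizon}
As in the moment method \cite{FR}, we now sum over the eigenfunctions. Let $T>T_1>K\eps$, with $K$ given by Lemma \ref{moment}. Parseval's formula and \eqref{weyl} give, for all $g\in L^2(\R^n)$,
\begin{equation}\label{infinite}
\|e^{-T_1A}g\|^2\le C\Ob(g)^2\le C\int_0^T\|e^{-tA}g\|_\omega^2\,dt+C\|e^{-TA}g\|^2.
\end{equation}
The last term is removed by the classical compactness-uniqueness argument, see \cite{O} for a recent account. Suppose that \eqref{obs} fails. There are then $g_j$ with $\|e^{-TA}g_j\|=1$ and $\int_0^T\|e^{-tA}g_j\|_\omega^2\,dt\to0$. By \eqref{infinite}, a subsequence of $e^{-T_1A}g_j$ converges weakly to some $f$. The operators $e^{-tA}$, $t>0$, are compact, so $\|e^{-(T-T_1)A}f\|=1$ and $\one_\omega e^{-tA}f=0$ for $0<t<T-T_1$. Analyticity in $t$ gives $\Ob(f)=0$, and \eqref{infinite} then forces $f=0$. This contradiction proves Proposition \ref{control}.

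\subsection{Thickness with respect to a density}
We derive Corollary \ref{dens} from Theorem \ref{main}.

For $(i)$, let $\eps>\rho_\infty$, with $\eps\le1/4$ if $\delta=1$. For large $|x|$, the radius $r=4\eps|x|^\delta$ lies in $[1,|x|]$, and $\rho\le r/2$ on $B(x,r/2)$. Vitali's lemma, applied to the balls $B(y,\rho(y))$ with $y\in B(x,r/2)$, gives $|\omega\cap B(x,r)|\ge10^{-n}\gamma|B(x,r)|$. Thus $L(\omega)\le4\eps\log(10^ne/\gamma)$, and $(i)$ follows.

For $(ii)$, choose points $x_j$ with $\rho(x_j)/|x_j|^\delta\to\rho_\infty$, $|x_1|\ge10\rho(0)$ and $|x_{j+1}|\ge10|x_j|$. Let $\omega$ be the complement of the union of the holes $B(x_j,\rho(x_j)/8)$. Then $\ell(\omega)\ge\rho_\infty/8$. Since $\rho(x)\le\rho(0)+|x|/2$, the $j$-th hole lies in $\{0.9|x_j|\le|y|\le1.1|x_j|\}$, and any two points $y,y'$ of a ball $B(x,\rho(x))$ satisfy $|y'|\le3|y|+4\rho(0)$. Such a ball therefore meets at most one hole. If it meets the $j$-th one, then $\rho(x_j)\le\frac32\rho(x)+\frac1{16}\rho(x_j)$, so this hole has radius at most $\rho(x)/5$. Hence \eqref{thick} holds with $\gamma=4/5$.

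\section{Obstructions to null-controllability}\label{negative}

Let $\Gamma=\{te^{\pm\mathrm i\pi/4}:t\ge0\}$, oriented counterclockwise around $(0,+\infty)$. For $s\le1$ and $t>0$, we have
\begin{equation}\label{dunford}
e^{-tA}=\frac1{2\pi\mathrm i}\int_\Gamma e^{-tz^s}(z-H)^{-1}\,dz.
\end{equation}
We combine this formula with the following decay estimate, proved in the Appendix.

\begin{lem}\label{res}
Let $z\in\Gamma$, $x_0\in\R^n$ and $r,\kappa>0$ be such that $\kappa^{2m}\le|z|+V$ on $B(x_0,2r)$. Then, for all $f\in L^2(\R^n)$,
$$\|(z-H)^{-1}f\|_{B(x_0,r)^c}\le K\big(e^{-c\kappa r}\|f\|+\|f\|_{B(x_0,r/2)^c}\big).$$
\end{lem}

\subsection{Lower bound for the minimal time}
We prove Theorem \ref{main}\,$(i)$. Assume that \eqref{obs} holds, and let $0<\eps<\ell(\omega)$. Notice that $\ell(\omega)\le1$ when $\delta=1$, since $|\omega|>0$. There are arbitrarily distant points $x_0$ such that, with $w=|x_0|^{2sk}$ and $r=\eps|x_0|^\delta/4$,
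$$|\omega\cap B(x_0,r)|\le e^{-\eps w},\qquad2\le r\le|x_0|/4.$$
Let $g=g_0(\cdot-x_0)$, where $g_0\in C_0^\infty(B_1)$ is fixed and $\|g_0\|=1$. Then $\langle Hg,g\rangle\le2|x_0|^{2k}$ for large $|x_0|$. As $s\le1$, the function $\lambda\mapsto e^{-2T\lambda^s}$ is convex and decreasing, and Jensen's inequality gives $\|e^{-TA}g\|^2\ge e^{-4Tw}$.

Lemma \ref{res}, with $\kappa^{2m}=|z|+(|x_0|/2)^{2k}$, and \eqref{dunford} give for all $t>0$,
$$\|e^{-tA}g\|_{B(x_0,r)^c}\le K\int_\Gamma e^{-cr(|z|^{1/(2m)}+|x_0|^{k/m})}\,|dz|\le Ke^{-c\eps w}.$$
The space $D(H^{1/2})$ embeds in the Sobolev space $W^{1,2}(\R^n)$, hence in $L^{q}(\R^n)$ for some $q>2$. By H\"older's inequality,
$$\|e^{-tA}g\|_{\omega\cap B(x_0,r)}\le Ke^{-c\eps w}\|H^{1/2}g\|\le K|x_0|^ke^{-c\eps w}.$$
Thus \eqref{obs} implies $e^{-4Tw}\le C|x_0|^{2k}e^{-c\eps w}$. Letting $|x_0|\to+\infty$, we obtain $T\ge c\eps/4$.

\subsection{The harmonic oscillator in higher dimension}
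We prove Proposition \ref{logs}. For large $|x|$, the ball $B(x,C|x|(\log|x|)^{-a})$ contains a unit ball included in $\omega$. Hence $\ell(\omega)=0$ and $d_\omega(x)\le C|x|(\log|x|)^{1-a}$, which settles the case $a>1$.

Assume now that $b=an/(n-1)<1$. We use eigenfunctions vanishing to high order, as in the counterexamples of \cite{LL}. Let $\lambda=R^2$ be a large eigenvalue. Its multiplicity is at least $c\lambda^{n-1}$. An associated eigenfunction $\psi$ vanishes to order $N$ at a point $y$ as soon as $\partial^\alpha\psi(y)=0$ for $|\alpha|<N$ and $\alpha_1\le1$. This follows from the equation by induction on $\alpha_1$, and amounts to at most $2N^{n-1}$ linear conditions.

Fix a small $\theta>0$. The set $Y$ of points of $\bigcup_iY_i$ with $\theta R/2\le|y|\le2R/\theta$ has at most $C_\theta(\log R)^{an}$ elements. Counting dimensions, we find a normalized $\psi$ which vanishes to order at least $c\lambda$ at the origin, and to order at least $c_\theta\lambda(\log R)^{-b}$ at each point of $Y$. By Lemma \ref{iterates} below and \eqref{apriori}, $|\psi|$ is at most $e^{K\lambda}$ on the complex ball of radius $c_0R$ centered at $0$, and at most $e^{K\lambda/\theta}$ on those centered at the points of $Y$. The Schwarz lemma and \eqref{agmon} give
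\begin{gather*}
\sup_{B_{\theta R}}|\psi|\le e^{K\lambda}(\theta/c_0)^{c\lambda},\qquad\|\psi\|_{\{|x|\ge R/\theta\}}\le Ke^{K\lambda-c\lambda/\theta^2},\\
\sup_{Y+B_1}|\psi|\le\exp\big(K\lambda/\theta-c_\theta\lambda(\log R)^{-b}\log(c_0R)\big).
\end{gather*}
These three regions cover $\omega$. Given $T>0$, we can thus choose $\theta$ so that $\|\psi\|_\omega\le e^{-2T\lambda}$ for all large $\lambda$. This contradicts \eqref{obs}, which requires $e^{-T\lambda}\le C\|\psi\|_\omega$.

\subsection{The low diffusion regime}
Assume that $2sm\le1$ and $\omega\cap B(x_0,r_0)=\emptyset$. Theorem \ref{low} rests on a continuation of the semigroup to negative times, away from the diagonal.

\begin{lem}\label{cont}
Let $B=B(x_0,r)$, with $r/r_0\le1/2$ small enough. Then $S(\tau)=\one_\omega e^{-\tau A}\one_B$, $\tau>0$, extends to a real analytic function on $\R$ with values in the bounded operators of $L^2(\R^n)$.
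\end{lem}

\begin{proof}[Proof of Theorem \ref{low}]
Suppose that a control $h$ steers $f_0=\one_B$ to zero in time $T$. By Duhamel's formula, for $\tau>T$,
$$\langle e^{-\tau A}f_0,f_0\rangle=-\int_0^T\langle h(t),S(\tau-t)f_0\rangle\,dt.$$
The left-hand side is real analytic on $(0,+\infty)$, and the right-hand side on $\R$. Hence they agree for all $\tau>0$, and every derivative of the left-hand side stays bounded as $\tau\to0^+$. By monotone convergence, $\sum_j\lambda_j^{sN}|\langle f_0,\psi_j\rangle|^2<+\infty$ for all $N$. Thus $\one_B\in D(H^{1/2})\subset W^{1,2}(\R^n)$, which is false.
\end{proof}

\begin{proof}[Proof of Lemma \ref{cont}]
The function $S$ is holomorphic on $\{\operatorname{Re}\tau>0\}$. For $z\in\Gamma$, set $y=|z|^{1/(2m)}$. Lemma \ref{res} gives $\|\one_\omega(z-H)^{-1}\one_B\|\le Ke^{-cr_0y}$. If $2sm<1$, formula \eqref{dunford} shows that $S$ is entire.

Assume that $2sm=1$. The same formula extends $S$ to a disc centered at $0$, where its Taylor coefficient of order $2j$ is $S_j/(2j)!$, with
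$$S_j=\frac1{2\pi\mathrm i}\int_\Gamma z^{j/m}\,\one_\omega(z-H)^{-1}\one_B\,dz.$$
For $j\ge m$, set $N=\lfloor j/m\rfloor$ and $\kappa=N^{k/(k+m)}$. We claim that
\begin{equation}\label{Sj}
\|S_j\|\le C^j\,(2j)!\,(\kappa/N)^N.
\end{equation}
Since $\kappa/N\to0$, this means that $S(\tau)+S(-\tau)$ extends to an entire function $U$. The formula $S(\tau)=U(\tau)-S(-\tau)$ then continues $S$ to $\{\operatorname{Re}\tau<0\}$. It remains to prove \eqref{Sj}.

\emph{Step 1: Expansion of the resolvent.} We use a commutator expansion in the manner of Agmon and Kannai \cite{AK}. Let $H_0=(\kappa^2-\Delta)^m$, and define differential operators by $X_0=1$ and $X_{l+1}=HX_l-X_lH_0$. Then $(z-H)X_l=X_l(z-H_0)-X_{l+1}$. A telescopic sum gives, for $f\in C_0^\infty(B)$,
\begin{equation}\label{expansion}
(z-H)^{-1}f=\sum_{l<N}X_l(z-H_0)^{-l-1}f+(z-H)^{-1}u_z,\qquad u_z=X_N(z-H_0)^{-N}f.
\end{equation}
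By Cauchy's formula on the Fourier side, we have in the Schwartz space
\begin{equation}\label{local}
\lim_{t\to0^+}\frac1{2\pi\mathrm i}\int_\Gamma z^{j/m}e^{-tz}(z-H_0)^{-l-1}f\,dz=\binom{j/m}{l}(\kappa^2-\Delta)^{j-ml}f.
\end{equation}
For $l<N$, the exponent $j-ml$ is a positive integer, so this limit is supported in $B$.

\emph{Step 2: The free resolvent.} Let $\mu=\kappa+y$. There is $c_1>0$, depending only on $n,m$, such that
$$\big|z-(\kappa^2+(\xi+\mathrm i\eta)^2)^m\big|\ge c(\mu+|\xi|)^{2m}\quad\text{for }\xi,\eta\in\R^n,\ |\eta|\le c_1\mu.$$
Indeed, this holds for $\eta=0$ since $z\in\Gamma$, and $\eta$ changes the left-hand side by at most $K|\eta|(\mu+|\xi|)^{2m-1}$. We apply Plancherel's theorem after shifting the contour by the $2n$ vectors $\eta$ of length $c_1\mu$ parallel to the axes. With $\theta=c_1/(2\sqrt n)$, this gives for $|\alpha|\le2mN$,
\begin{equation}\label{free}
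\big\|e^{2\theta\mu|x-x_0|}D^\alpha(z-H_0)^{-N}f\big\|\le K^N\mu^{|\alpha|-2mN}e^{c_1\mu r}\|f\|.
\end{equation}

\emph{Step 3: The coefficients of $X_N$.} Write $X_N=\sum_{|\alpha|\le2mN}b_\alpha(x)D^\alpha$. Applying the recursion to $e^{\mathrm ix\cdot\xi}$, we see that $b(x,\xi)=\sum b_\alpha(x)\xi^\alpha$ equals $\mathcal T_\xi^N1$, where
$$\mathcal T_\xi=((\xi+D)^2)^m-(\kappa^2+\xi^2)^m+V=V+\sum_{|\gamma|\le2m}t_\gamma(\xi)D^\gamma.$$
For $\xi\in\C^n$ with $\max|\xi_i|\le\mu$, we have $|t_\gamma(\xi)|\kappa^{|\gamma|}\le K\kappa\mu^{2m-1}$ for all $\gamma$. We use Cauchy's inequalities $N$ times on polydiscs centered at $x$, whose radii decrease from $N/\kappa$ to $0$ by steps of $1/\kappa$. Since $N/\kappa\ge1$ and $(N/\kappa)^{2k}=\kappa^{2m}$, we get
$$|b(x,\xi)|\le K^N\big(\kappa\mu^{2m-1}+(|x|+N/\kappa)^{2k}\big)^N\le(C\kappa\mu^{2m-1})^N\Big(1+\frac{\kappa|x-x_0|}N\Big)^{2kN}.$$
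The last factor is at most $K^Ne^{\theta\mu|x-x_0|}$. Cauchy's inequalities in $\xi$ then give
$$|b_\alpha(x)|\le(C\kappa\mu^{2m-1})^N\mu^{-|\alpha|}e^{\theta\mu|x-x_0|}.$$
There are at most $K^N$ indices $\alpha$, and $\kappa\le N$. Together with \eqref{free}, this yields
$$\big\|e^{\theta\mu|x-x_0|}u_z\big\|\le(C\kappa/\mu)^Ne^{c_1ry}\|f\|.$$

\emph{Step 4: Conclusion.} We apply Lemma \ref{res} to $u_z$, with $(r_0,y)$ in place of $(r,\kappa)$. If $r/r_0$ is small enough, depending only on $n,k,m$, we obtain
$$\|(z-H)^{-1}u_z\|_\omega\le(C\kappa/y)^Ne^{-cr_0y}\|f\|.$$
Multiply \eqref{expansion} by $z^{j/m}e^{-tz}\one_\omega$, integrate over $\Gamma$, and let $t\to0^+$. By \eqref{local}, the sum over $l<N$ does not contribute. Therefore
$$\|S_j\|\le(C\kappa)^N\int_0^{+\infty}y^{2j-N+2m-1}e^{-cr_0y}\,dy\le C^j\kappa^N\frac{(2j+2m-1)!}{N!},$$
which implies \eqref{Sj}.
\end{proof}

\section{An interpolation inequality}\label{interp}

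This section contains the proof of Proposition \ref{geo}. Throughout, $R$ is large and $w=R^{2sk}=R^\delta R^{k/m}$. Since \eqref{P} becomes weaker as $\eps$ grows, it is enough to obtain it with possibly different multiples of $\eps$ in its various places.

\subsection{Elliptic iterates}
We begin with a version of the Kotake--Narasimhan theorem \cite{KN} which keeps track of the size of the potential.

\begin{lem}\label{iterates}
There exists $c_0\in(0,1)$, depending only on $n,k,m$, such that for all $1\le r\le R$, $x\in\R^n$ with $|x|\le R$, and $f\in\E$,
$$\sup_{z\in\C^n,\ |z-x|\le c_0r}|f(z)|\le e^{KrR^{k/m}}[f]_{B(x,r),r}.$$
\end{lem}

\begin{proof}
Let $N\ge rR^{k/m}$ be an integer and $h=r/(2N)$, so that $h^{2m}R^{2k}\le1$. For $0\le l\le N$, set
$$E_l=\max\big\{h^{|\alpha|+2mj}\|\partial^\alpha H^jf\|_{B(x,r-lh)}:|\alpha|\le l,\ j\le N-l\big\}.$$
Since $h^j\le r^j/j!$ for $j\le N$, we have $E_0\le[f]_{B(x,r),r}$. For $|\alpha|\le l$ and $j<N-l$, write
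$$(-\Delta)^m\partial^\alpha H^jf=\partial^\alpha H^{j+1}f-\sum_{\gamma\le\alpha,\ |\gamma|\le2k}\binom\alpha\gamma\,\partial^\gamma V\,\partial^{\alpha-\gamma}H^jf.$$
Here $\binom\alpha\gamma h^{|\gamma|}\le(Nh)^{|\gamma|}\le R^{|\gamma|}$, and $|\partial^\gamma V|\le KR^{2k-|\gamma|}$ on $B_{2R}$. Applying \eqref{ell} to $\partial^\alpha H^jf$ thus gives $E_{l+1}\le KE_l$, so that $E_N\le K^NE_0$.

The Sobolev embedding on $B(x,h)$ and the bound $h^{-1}\le2N$ now give $|\partial^\alpha f(x)|\le K^N(N/r)^{|\alpha|}E_0$ for $|\alpha|\le N-n$. Given $\alpha$, we take $N=|\alpha|+n+\lceil rR^{k/m}\rceil$ and use $N^{|\alpha|}\le e^{nN}\alpha!$ to get
$$|\partial^\alpha f(x)|\le e^{KrR^{k/m}}(K/r)^{|\alpha|}\,\alpha!\,[f]_{B(x,r),r}.$$
It remains to sum the Taylor series of $f$ at $x$.
\end{proof}

\subsection{Arbitrary dimension}
We use the following form of a lemma of O.~Kovrijkine \cite{Kov} (Lemma 1). If $\phi$ is holomorphic on $\{|\zeta|<5\}$, with $|\phi(0)|\ge1$ and $|\phi|\le M$ on $\{|\zeta|\le4\}$, and if $J\subset[0,1]$ has positive measure, then
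\begin{equation}\label{kov}
\sup_{[0,1]}|\phi|\le(K/|J|)^{\log M/\log2}\sup_J|\phi|.
\end{equation}
The reduction to a line in the next proof is also taken from \cite{Kov}. We apply it at a maximum point, which produces an exponent independent of the density.

\begin{lem}\label{small}
There exists $c_2>0$, depending only on $n$, with the following property. Let $x_0\in\R^n$, $r>0$, and let $E\subset\R^n$ be measurable. Assume that for each $x\in B(x_0,r/2)$, some $\rho>0$ satisfies
$$\rho\log\frac{e|B(x,\rho)|}{|E\cap B(x,\rho)|}\le c_2r.$$
Then, with $\mathcal D=\{z\in\C^n:|z-x_0|\le r\}$, every entire function $f$ satisfies
$$|f(x_0)|^2\le\sup_{E\cap\mathcal D}|f|\ \sup_{\mathcal D}|f|.$$
\end{lem}

\begin{proof}
We take $c_2\le1/20$, and may assume that $x_0=0$, $r=1$ and $f\ne0$. As $|E\cap\mathcal D|>0$, we can normalize $\sup_{E\cap\mathcal D}|f|=1$ and write $\sup_{\mathcal D}|f|=e^\Lambda$. We may assume that $|f(0)|>1$.

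Set $G(z)=f(z)e^{-4\Lambda z^2}$. Then $|G|\le1$ on $E\cap\mathcal D$, and $|G|\le e^{5\Lambda}$ on $\mathcal D$. Let $x$ be a maximum point of $|G|$ on $\mathcal D\cap\R^n$. Since $1<|f(0)|\le|G(x)|\le e^{\Lambda(1-4|x|^2)}$, we have $|x|<1/2$. Let $\rho\le c_2$ be associated with $x$, and let $\sigma$ be the density of $E$ in $B(x,\rho)$. In polar coordinates, we find a unit vector $\nu$ such that $J=\{t\in[0,1]:x+\rho t\nu\in E\}$ has measure at least $\sigma/n$.

The function $\phi(\zeta)=G(x+\zeta\nu)/G(x)$ is bounded by $e^{5\Lambda}$ on the disc $\{|\zeta|\le1/2\}$, and by $1$ on its real diameter. The two-constants theorem in each half-disc gives $|\phi(\zeta)|\le e^{K\Lambda|\zeta|}$ for $|\zeta|\le1/4$. We apply \eqref{kov} to $\phi(\rho\,\cdot)$, with $M=e^{4K\Lambda\rho}$. As $\phi(0)=1$, this yields
$$\log|f(0)|\le\log|G(x)|\le K\Lambda\rho\log(e/\sigma)\le Kc_2\Lambda.$$
It suffices to choose $c_2$ such that $Kc_2\le1/2$.
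\end{proof}

Assume now that $\eps>L(\omega)$. For large $R$, we have $d_\omega<2\eps R^\delta$ on $B_{2R}$. Each $y\in B_{2R}$ is thus the center of a ball of radius $\rho_y\ge(3R)^{-k/m}$ in which the density $\sigma_y$ of $\omega$ satisfies $\rho_y\log(e/\sigma_y)\le2\eps R^\delta$. In particular, $\log(1/\sigma_y)\le K\eps w$, and for large $R$,
$$|\omega\cap B(y,\rho_y)|\ge\eta:=e^{-K\eps w}.$$
Given $f\in\E$, set $E=\{y\in\omega:|f(y)|^2\le2\|f\|_\omega^2/\eta\}$. Chebyshev's inequality gives $|\omega\setminus E|\le\eta/2$. Hence $E$ has density at least $\sigma_y/2$ in $B(y,\rho_y)$, and $\rho_y\log(2e/\sigma_y)\le4\eps R^\delta$.

Let $r=4\eps R^\delta/(c_0c_2)$. We have $1\le r\le R$ for large $R$, using the smallness of $\eps$ if $\delta=1$. Lemma \ref{small}, with the radius $c_0r$, and Lemma \ref{iterates} give
$$\forall x\in B_R,\quad|f(x)|^2\le e^{K\eps w}\|f\|_\omega[f]_{B_{R+r},r}.$$
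Integrating over $B_R$ and using $\|f\|_\omega\le[f]_{\omega,r}$, we obtain the first case of Proposition \ref{geo}.

\subsection{Dimension one}
Assume that $n=1$ and $\eps>\ell(\omega)$, and set $r=\eps R^\delta$. For large $R$, we have $1\le r\le R$ and
$$\forall x\in B_R,\quad|\omega\cap B(x,r)|\ge e^{-\eps w}.$$
This follows from \eqref{crit} for large $|x|$, and from $|\omega|>0$ for bounded $x$. The gain in dimension one comes from the fact that $2m$ points of $\omega$ suffice to recover Cauchy data for $H$.

Fix $f\in\E\setminus\{0\}$, $x\in B_R$ and an integer $N\ge N_0:=\lceil r(2R)^{k/m}\rceil$. Notice that $\eps w\le N_0\le K\eps w$. Set $h=r/N\le1$, so that $h^{2m}V\le1$ on $B_{2R}$. We introduce
$$Y=(h^{2mj}H^jf)_{0\le j<N},\qquad\mathcal R=h^{2mN}\sup_{B(x,r)}|H^Nf|.$$
With the Euclidean norm on $\C^N$, we have
\begin{equation}\label{ode}
h^{2m}|Y^{(2m)}|\le2|Y|+\mathcal R\ \text{ on }B(x,r),\qquad\|Y\|_\omega\le\sqrt N\,[f]_{\omega,r}.
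\end{equation}

Split $B(x,r)$ into $4N$ intervals of length $h/2$. One of them, say $I$, satisfies $|\omega\cap I|\ge e^{-\eps w}/(4N)\ge K^{-N}$. By Chebyshev's inequality, $|Y|\le K^N[f]_{\omega,r}$ on a subset of $\omega\cap I$ of measure at least $|\omega\cap I|/2$. In this subset, we pick successively $2m$ points at mutual distances at least $|\omega\cap I|/(8m)$. Let $P$ be the polynomial of degree less than $2m$ interpolating $Y$ at these points. By Lagrange's formula, $P$ and its derivatives are bounded on $I$ by $K^N[f]_{\omega,r}$. Rolle's theorem, applied to the real linear forms of $Y-P$, gives
$$\sup_I|(Y-P)^{(i)}|\le(h/2)^{2m-i}\sup_I|Y^{(2m)}|,\qquad0\le i<2m.$$
For $i=0$, this and \eqref{ode} give $\sup_I|Y|\le K^N[f]_{\omega,r}+\frac12\sup_I|Y|+\frac14\mathcal R$. It follows that the vector $U=(h^iY^{(i)})_{0\le i<2m}$ is bounded on $I$ by $K^N[f]_{\omega,r}+K\mathcal R$. By \eqref{ode} again, $h|U'|\le K(|U|+\mathcal R)$ on $B(x,r)$. Gr\"onwall's lemma, over a distance at most $r=Nh$, yields
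$$|f(x)|\le K^N\big([f]_{\omega,r}+\mathcal R\big).$$

For $\theta\ge1$, we have $h^N\le\theta^{-N}(\theta r)^N/N!$. Lemma \ref{iterates}, applied to $H^Nf$ with $2R$ in place of $R$, and \eqref{binom} therefore give
$$\mathcal R\le K^N\theta^{-2mN}[f]_{B_{R+2r},(\theta+1)r}.$$
We can thus fix $K_2>1$ and then $\theta$, depending only on $k$ and $m$, such that
$$\forall N\ge N_0,\quad\sup_{B_R}|f|\le K_2^Na+K_2^{-N}b,\qquad a=[f]_{\omega,r},\quad b=[f]_{B_{R+2r},(\theta+1)r}.$$
Here $a>0$ since $f$ is analytic. If $b\le K_2^{2N_0}a$, then $\|f\|_{B_R}^2\le b^2\le K_2^{2N_0}ab$. Otherwise, we choose $N\ge N_0$ with $K_2^{2N}\le b/a<K_2^{2N+2}$, and get $\|f\|_{B_R}^2\le KRab$. In both cases, $\|f\|_{B_R}^2\le e^{K\eps w}ab$ for large $R$. The proof of Proposition \ref{geo} is complete.

\section{Appendix}\label{appendix}

\subsection{Interior estimates}
For $\Omega\subset\R^n$ measurable and $h>0$, set $\Omega_h=\Omega+B_h$. Then
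\begin{align}
\sum_{|\alpha|\le2m}h^{|\alpha|}\|\partial^\alpha f\|_\Omega&\le K\big(h^{2m}\|\Delta^mf\|_{\Omega_h}+\|f\|_{\Omega_h}\big),\label{ell}\\
\sum_{|\alpha|\le m}h^{|\alpha|}\|\partial^\alpha f\|_\Omega&\le K\Big(h^m\sum_{|\alpha|=m}\|\partial^\alpha f\|_{\Omega_h}+\|f\|_{\Omega_h}\Big).\label{sob}
\end{align}
With $B(y,h/4)$ and $B(y,h/2)$ in place of $\Omega$ and $\Omega_h$, these are rescalings of the usual interior elliptic estimate and of the interpolation inequality for intermediate derivatives. The general case follows by squaring and integrating over $y\in\Omega_{h/4}$.

\subsection{Decay of the resolvent}
We prove Lemma \ref{res} by the exponential weight method of \cite{Da}. The form of $H$ is
$$Q(u,v)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\langle\partial^\alpha u,\partial^\alpha v\rangle+\langle Vu,v\rangle.$$
For $z\in\Gamma$, it satisfies
\begin{equation}\label{coercive}
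\big|Q(v,v)-z\|v\|^2\big|\ge c\big(Q(v,v)+|z|\|v\|^2\big)\ge c\lambda_0\|v\|^2.
\end{equation}
In particular $\|(z-H)^{-1}\|\le K$, so we may assume that $\kappa r\ge4$. For $0<\theta\le1$, set $\varphi=\theta\kappa r(1-Z_r(\cdot-x_0))$. For $1\le|\alpha|\le m$, the function $\partial^\alpha\varphi$ is bounded by $K\theta\kappa^{|\alpha|}$ and supported in $B(x_0,r)$. Leibniz' formula, \eqref{sob} with $h=1/\kappa$, and the assumption on $\kappa$ give
\begin{align*}
|Q(e^{-\varphi}v,e^\varphi v)-Q(v,v)|&\le K\theta\sum_{|\alpha|\le m}\kappa^{2(m-|\alpha|)}\|\partial^\alpha v\|_{B(x_0,r)}^2\\
&\le K\theta\big(Q(v,v)+|z|\|v\|^2\big).
\end{align*}
The function $v=e^\varphi(z-H)^{-1}f$ belongs to the form domain, and $Q(e^{-\varphi}v,e^\varphi v)-z\|v\|^2=-\langle e^\varphi f,v\rangle$. For small $\theta$, \eqref{coercive} therefore gives $\|v\|\le K\|e^\varphi f\|$. The lemma follows since $0\le\varphi\le\theta\kappa r$, with $\varphi=0$ on $B(x_0,r/2)$ and $\varphi=\theta\kappa r$ outside $B(x_0,r)$.

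\subsection{Smoothing in short times}
We prove Proposition \ref{smooth} by the classical argument behind the Heinz and Cordes inequalities. By \cite{A} (Corollary 2.2), there are $c,t_0>0$ and $M\ge1$ such that $\|e^{ct_0W}e^{-t_0A}\|\le M$. Let $g\in\E$, and let $\Pi$ be the spectral projection of $W$ on a bounded interval. The function $\zeta\mapsto\Pi e^{c\zeta W}e^{-\zeta A}g$ is entire, and bounded on the strip $\{0\le\operatorname{Re}\zeta\le t_0\}$. Since $W$ and $A$ are selfadjoint, its norm is at most $\|g\|$ on $\{\operatorname{Re}\zeta=0\}$ and at most $M\|g\|$ on $\{\operatorname{Re}\zeta=t_0\}$. The three lines theorem bounds it by $M^{t/t_0}\|g\|$ at $\zeta=t\in[0,t_0]$. We extend this bound to $g\in L^2(\R^n)$ by density, and let $\Pi$ increase to the identity.

\end{document}
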